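\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{A Carath\'eodory theorem for nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sum of $CAT(0)$ metrics on a complex need not be $CAT(0)$. We prove that it is enough to test sums with a bounded number of terms. The bound is $d+1$ for a piecewise Euclidean complex of dimension $d$. For the orthoscheme complex of a bounded poset it is four, in every dimension, and four is sharp. We deduce an extension of Gromov's flag criterion from cube complexes to finite closure spaces: the orthoscheme complex of a lattice of closed sets is $CAT(0)$ for all weights if and only if closures are generated by pairs. We also apply the method to noncrossing partitions of weighted points. We do not prove the conjecture of Brady and McCammond, but we show that a minimal counterexample to its weighted form, on $n$ points, must have total weight greater than $n-4$.
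\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Noncrossing partitions have met nonpositive curvature in two ways. In \cite{Ig}, Igusa made them the objects of a category whose classifying space is locally $CAT(0)$. The factorizations of a morphism in this category form a Boolean lattice. So the classifying space is a union of cubes, and the following theorem \cite{Gr} applies.

\begin{thm}[Gromov]
A simply connected cube complex is $CAT(0)$ if and only if all of its vertex links are flag complexes.
\end{thm}

In \cite{BM}, Brady and McCammond metrized the order complex of any graded poset in such a way that a Boolean lattice becomes a cube. This is the \emph{orthoscheme complex}. They conjectured that the orthoscheme complex of the noncrossing partition lattice $NC_n$ is $CAT(0)$, which would imply that the braid groups are $CAT(0)$. Proofs for $n\le 7$ are given in \cite{BM}, \cite{HKS}, \cite{Je}. The difficulty is the lack of a substitute for Gromov's theorem. One has to exclude short closed geodesics in spherical complexes of arbitrarily large dimension. Modular lattices \cite{CCHO} and modular semilattices \cite{Hi} are known to be $CAT(0)$.

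The purpose of this paper is to give a general method which reduces such questions to bounded size. A piecewise Euclidean metric is a compatible family of quadratic forms on the simplices, so metrics can be added. The nonpositively curved ones do not form a convex cone. However, they satisfy the following form of Carath\'eodory's theorem.

\begin{main}\label{A}
\begin{enumerate}
\item Let $g_1,\dots,g_N$ be piecewise Euclidean metrics on a finite simplicial complex of dimension $d$. If every positive combination of at most $d+1$ of them is locally $CAT(0)$, then so is every positive combination.
\item Let $\rho_1,\dots,\rho_N$ be strictly increasing functions on a finite bounded poset, each used as the rank function of an orthoscheme metric. If every positive combination of at most four of them gives a $CAT(0)$ metric, then so does every positive combination.
\end{enumerate}
\end{main}

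We prove (2) in a stronger form, Theorem \ref{thm: four}, in which the $\rho_j$ may be only weakly increasing. Combinations of four of them can then collapse the complex to a very small one. This is how we obtain the next theorem. Call a finite closure space \emph{flag} if every point in the closure of a set $A$ is in the closure of at most two points of $A$. Given positive weights on the points, take the rank of a closed set to be its total weight.

\begin{main}\label{B}
The orthoscheme complex of the lattice of closed sets of a finite closure space is $CAT(0)$ for all positive weights if and only if the closure space is flag.
\end{main}

Every finite lattice is a lattice of closed sets, and no modularity is assumed. The sufficiency of Gromov's condition for finite links is a limiting case (Corollary \ref{cor: semilattice}).

Finally we return to noncrossing partitions. Give the points $1,\dots,n$ weights $\mu_i\in[0,1]$ and give a part $B$ the rank $\max(\mu(B)-1,0)$. When all $\mu_i=1$ this is the usual rank on $NC_n$. The \emph{weighted Brady--McCammond conjecture} is the statement that all of the resulting complexes are $CAT(0)$.

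\begin{main}\label{C}
Suppose the weighted Brady--McCammond conjecture holds for fewer than $n$ points. Then it holds for $n$ points whenever $\sum\mu_i\le n-4$. In particular, if $n\ge9$, the orthoscheme complex of $NC_n$ is bi-Lipschitz to a $CAT(0)$ complex with distortion at most $(1-8/n)^{-1/2}$.
\end{main}

This falls short of the Brady--McCammond conjecture. To complete the induction one would need $n$ in place of $n-4$, and our method does not give this. See Remark \ref{rem: short}.

Two ideas in the proof come from earlier work. Bowditch \cite{Bo} studied loops which cannot be contracted through short loops, and Proposition \ref{prop: shortening} is a version of his curve shortening argument for paths with fixed ends. Panov and Petrunin, in the postscript of \cite{PP}, propose to study the braid spaces by giving masses to the strands and following such a loop as the masses vary. Our observation is that the loop should be replaced by a pair of paths. The condition that the paths are short is then controlled by four quantities which are \emph{linear} in the metric. Carath\'eodory's theorem in $\RR^4$ does the rest.

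The paper is organized as follows. In Section 1 we define the space of filtrations of a weighted poset and treat degenerate weights. In Section 2 we define essential bigons, show that they detect the failure of the $CAT(0)$ condition, and show that they persist when the weights change. Section 3 proves Theorem \ref{A}. Sections 4 and 5 prove Theorems \ref{B} and \ref{C}. For basic facts about $CAT(0)$ spaces we use \cite{BH}.

\section{Weighted posets and filtrations}

All posets are finite and have a least element $\zero$ and a greatest element $\one$. A \emph{weight function} on $P$ is an order preserving map $\rho:P\to\RR$. It is \emph{strict} if $p<q$ implies $\rho(p)<\rho(q)$.

\subsection{The space of filtrations}

\begin{defn}
A \emph{filtration} is an order preserving, right continuous map $x:\RR\to P$ which equals $\zero$ near $-\infty$ and $\one$ near $+\infty$. Let $X(P)$ be the set of filtrations.
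\end{defn}

The filtrations with values in a chain $\zero=p_0<\dots<p_k=\one$ form the cone $\{t_1\le\dots\le t_k\}\subseteq\RR^k$, where $t_i$ is the least $t$ with $x(t)\ge p_i$. We call the $t_i$ the \emph{jumps} of $x$. Subchains give faces. Every cone contains the \emph{diagonal} $\Delta\cong\RR$, which belongs to the chain $\zero<\one$. (If $P$ has one element, $X(P)$ is a point.) A weight function gives the compatible quadratic forms
\[
q_\rho=\sum_i m_i\,dt_i^2,\qquad m_i=\rho(p_i)-\rho(p_{i-1})\ge0 .
\]
These are linear in $\rho$.

When $\rho$ is strict we obtain a proper geodesic space $X(P,\rho)$. It is the product of $\Delta$ with the Euclidean cone over a finite piecewise spherical complex $\Sigma$, the \emph{diagonal link}. The filtrations with all jumps in $[0,1]$ form the \emph{orthoscheme complex}. For the rank function of a graded poset this is the complex of \cite{BM}. Truncation of the jumps is a $1$-Lipschitz retraction onto the orthoscheme complex, and $X(P,\rho)$ is an increasing union of rescaled copies of it. So one is $CAT(0)$ if and only if the other is.

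\begin{eg}
For the Boolean lattice on $n$ elements, $X(P)=\RR^n$ and the orthoscheme complex is a cube. For $NC_3$, the space $X(P)$ consists of three half planes glued along $\Delta$.
\end{eg}

We use the following standard criterion \cite[II.3.14, II.5.4]{BH}.

\begin{lem}\label{lem: criterion}
For strict $\rho$, the space $X(P,\rho)$ is $CAT(0)$ if and only if $\Sigma$ is $CAT(1)$, if and only if any two points of $\Sigma$ at distance less than $\pi$ are joined by a unique geodesic.\qed
\end{lem}

\begin{lem}\label{lem: local}
Let $\rho$ be strict.
\begin{enumerate}
\item If $X(I,\rho)$ is $CAT(0)$ for every proper interval $I$ of $P$, then $X(P,\rho)\setminus\Delta$ is locally $CAT(0)$.
\item If $X(P,\rho)$ is $CAT(0)$, so is $X(I,\rho)$ for every interval $I$.
\item $X(P\times P',\rho+\rho')$ is isometric to $X(P,\rho)\times X(P',\rho')$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\zero<p<\one$ let $U_p$ be the open set of filtrations which take the value $p$. These sets cover the complement of $\Delta$. The map $x\mapsto(\min(x,p),\max(x,p))$ identifies $U_p$ with the open subset of $X([\zero,p])\times X([p,\one])$ on which every jump of the first factor is less than every jump of the second. It preserves the quadratic forms, so it is a local isometry. This gives (1).

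The image contains a pair of diagonal points, and a space of filtrations is invariant under dilation about a diagonal point. This gives (2) for $[\zero,p]$ and $[p,\one]$, and so for all intervals. For (3), a filtration of the product is a pair of filtrations, and the quadratic forms add.
\end{proof}

\subsection{Paths and homotopies}

All strict weight functions give bi-Lipschitz equivalent metrics. Fix one of them, $\rho_*$. By a \emph{path} we mean a rectifiable path. Since $X(P)$ is a finite fan, a Lipschitz path has, at almost every time, a velocity tangent to the smallest cone containing it. So, for any weight function $\rho$, a path $\gamma$ has a \emph{$\rho$-length} $\ell_\rho(\gamma)=\int q_\rho(\dot\gamma)^{1/2}$, computed in any Lipschitz parametrization. A piecewise linear path $\gamma:[0,1]\to X(P)$ also has an \emph{energy}
\[
E_\rho(\gamma)=\int_0^1q_\rho(\dot\gamma)\ \ge\ \ell_\rho(\gamma)^2 ,
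\]
which is linear in $\rho$.

By a \emph{homotopy} we mean a continuous family of paths with fixed endpoints whose $\rho_*$-lengths are bounded. Its \emph{$\rho$-width} is the supremum of their $\rho$-lengths.

Let $\rho'$ tend to a fixed weight function $\rho$. Comparing the finitely many coefficients $m_i$ we get, uniformly in $\gamma$,
\begin{equation}\label{eq: compare}
\ell_{\rho'}(\gamma)\le\ell_\rho(\gamma)+o(1)\,\ell_{\rho_*}(\gamma),
\qquad
\ell_\rho(\gamma)\le(1+o(1))\,\ell_{\rho'}(\gamma).
\end{equation}
The second inequality holds even when $\rho$ is not strict, since coefficients which vanish for $\rho$ contribute nothing to its left side.

\subsection{Degenerate weights}

\begin{defn}
A \emph{reduction} of $(P,\rho)$ is an order preserving map $r:P\to P$ so that $r(p)\le p$, $r^2=r$, $\rho\circ r=\rho$, and $\rho$ is strict on $rP$. We say that $(P,\rho)$ \emph{is $CAT(0)$} if it has a reduction and $X(rP,\rho)$ is $CAT(0)$. We say that $(P,\rho)$ is \emph{admissible} if it has a reduction and $X(I,\rho)$ is $CAT(0)$ for every proper interval $I$ of $rP$.
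\end{defn}

A reduction is unique when it exists, since $r(p)$ must be the least $q\le p$ with $\rho(q)=\rho(p)$. For strict $\rho$ it is the identity. By Lemma \ref{lem: local}, a pair which is $CAT(0)$ is admissible. Let $R:X(P)\to X(rP)$ be given by $Rx=r\circ x$. This map is piecewise linear and preserves $q_\rho$.

\begin{lem}\label{lem: transfer}
Two paths $\gamma_0,\gamma_1$ from $x$ to $y$ in $X(P)$ are joined by a homotopy of $\rho$-width at most $w$ if and only if $R\gamma_0,R\gamma_1$ are. Also, $R$ has a piecewise linear section over any bounded set.
\end{lem}

\begin{proof}
One implication is given by applying $R$. For the other, define $h_v:X(P)\to X(P)$ and $J_u:X(rP)\to X(P)$ by
\[
(h_vz)(t)=\begin{cases}r(z(t))&t<v\\ z(t)&t\ge v,\end{cases}
\qquad
(J_uz)(t)=\begin{cases}z(t)&t<u\\ \one&t\ge u.\end{cases}
\]
The map $(v,z)\mapsto h_vz$ is continuous and piecewise linear. The new jump at $v$ has coefficient zero and the other coefficients are unchanged. So a path $h_{v(\tau)}z(\tau)$ has the same $\rho$-length as $z(\tau)$. The map $J_u$ is piecewise linear and does not increase $\rho$-length, since it replaces each jump $t_i$ by $\min(t_i,u)$. For large $u$ it is a section of $R$ over a given bounded set.

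Choose $u$ so that all jumps along $\gamma_0,\gamma_1$ lie in $(-u,u)$. Then $h_{-u}\gamma_i=\gamma_i$ and $h_u\gamma_i=J_uR\gamma_i$. The tracks $v\mapsto h_vx$ and $v\mapsto h_vy$ have $\rho$-length zero. So $\gamma_i$ is homotopic, with constant $\rho$-length, to the path $J_uR\gamma_i$ with these two tracks attached. Now apply $J_u$ to the homotopy from $R\gamma_0$ to $R\gamma_1$.
\end{proof}

\section{Essential bigons}

In an admissible space the only possible positive curvature is along the diagonal. We detect it by pairs of paths which are too short to reach the diagonal.

\subsection{The barrier}

For $x\in X(P)$ and $c\in\RR$ let $|x-c|_\rho^2=\sum m_i(t_i-c)^2$. This is linear in $\rho$. Define the \emph{barrier} between $x$ and $y$ to be
\[
b_\rho(x,y)=\min_c\ \bigl(|x-c|_\rho+|y-c|_\rho\bigr).
\]
The minimum is attained between the least and greatest jumps of $x$ and $y$. So $b_\rho(x,y)$ is continuous in $\rho$. It is unchanged by $R$. Along any path, $|z-c|_\rho$ changes by at most the $\rho$-length. So a path from $x$ to $y$ which meets $\Delta$ has $\rho$-length at least $b_\rho(x,y)$.

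\begin{defn}
A \emph{bigon} is a pair of piecewise linear paths $\gamma_0,\gamma_1:[0,1]\to X(P)$ with the same endpoints $x,y$. It is \emph{short} for $\rho$ if $E_\rho(\gamma_i)<b_\rho(x,y)^2$ for $i=0,1$. A short bigon is \emph{essential} if $\gamma_0,\gamma_1$ are not joined by a homotopy of $\rho$-width less than $b_\rho(x,y)$.
\end{defn}

The barrier is not linear in $\rho$. The key point is that its square becomes linear after we impose two linear conditions. For $0<\tau<1$ and $c\in\RR$ let
\[
B_\rho(\tau,c)=\frac{|x-c|_\rho^2}{\tau}+\frac{|y-c|_\rho^2}{1-\tau}.
\]

\begin{lem}\label{lem: linear}
Suppose that a bigon is short for $\rho$. Then $B_\rho$ attains its minimum at some point $(\tau,c)$. Fix this point and define the linear map
\[
V(\rho')=\bigl(\partial_\tau B_{\rho'},\ \partial_cB_{\rho'},\ B_{\rho'}-E_{\rho'}(\gamma_0),\ B_{\rho'}-E_{\rho'}(\gamma_1)\bigr)\in\RR^4 ,
\]
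where $B_{\rho'}$ and its derivatives are evaluated at $(\tau,c)$. Then $V(\rho)$ has the sign pattern $(0,0,+,+)$, and the bigon is short for every weight function $\rho'$ for which $V(\rho')$ has this sign pattern.
\end{lem}

\begin{proof}
For $\alpha,\beta\ge0$ the infimum of $\alpha^2/\tau+\beta^2/(1-\tau)$ is $(\alpha+\beta)^2$. It is attained if $\alpha,\beta>0$. So $b_{\rho'}^2=\inf B_{\rho'}$ for every $\rho'$. Let $c$ realize $b_\rho$. If $|x-c|_\rho=0$ then every path from $x$ to $y$ has $\rho$-length at least $|y-c|_\rho=b_\rho$, contrary to shortness. The same holds for $y$. So the infimum of $B_\rho$ is attained, and $V(\rho)$ has the stated signs.

The function $(t-c)^2/\tau$ is jointly convex in $(\tau,c)$. So $B_{\rho'}$ is convex for every weight function $\rho'$. If its derivatives vanish at $(\tau,c)$, then $b_{\rho'}^2=B_{\rho'}(\tau,c)$. The last two coordinates of $V(\rho')$ then say that the bigon is short.
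\end{proof}

\subsection{Shortening a homotopy}

\begin{prop}\label{prop: shortening}
Let $\rho$ be strict and admissible. Suppose that two paths $\gamma_0,\gamma_1$ from $x$ to $y$ are joined by a homotopy of width $w<b_\rho(x,y)$. Then they are joined by a homotopy of width $a=\max(\ell_\rho(\gamma_0),\ell_\rho(\gamma_1))$. If both paths are shortest paths, they have the same image.
\end{prop}

\begin{proof}
Write $X=X(P,\rho)$, with distance $d$. The set $K=\{z:d(x,z)+d(z,y)\le w\}$ is compact and misses $\Delta$. It contains every path from $x$ to $y$ of length at most $w$. By Lemma \ref{lem: local} there is $\vare>0$ so that the open $\vare$-ball about each point of $K$ is $CAT(0)$. A path in such a ball is homotopic to the geodesic between its ends without increase of length: replace longer and longer initial segments by geodesics.

Choose $N$ with $w/N<\vare/3$. For $z=(z_1,\dots,z_{N-1})\in X^{N-1}$ put $z_0=x$, $z_N=y$ and
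\[
f(z)=N\max_i d(z_{i-1},z_i),\qquad F_s=\{z:f(z)\le s\}.
\]
The set $F_w$ is compact and lies in $K^{N-1}$. Each $z\in F_w$ determines a broken geodesic $\beta(z)$ of length at most $f(z)$, which depends continuously on $z$. Let $W_z$ be the product of the open $\vare/3$-balls about the $z_i$. This is a $CAT(0)$ neighborhood of $z$ on which $f$ is convex.

Choose a partition of the parameter interval so fine that it cuts every path of the given homotopy into pieces of diameter less than $\vare$. Replace each piece by a geodesic. The resulting broken geodesics vary continuously, and so do the lengths of their segments. Divide each of them into $N$ arcs of equal length. This gives a continuous path in $F_w$ from a point $z^0$ to a point $z^1$. We have $z^0,z^1\in F_a$, and $\gamma_i$ is homotopic to $\beta(z^i)$ without increase of length.

\smallskip
\underline{Claim}: $z^0$ and $z^1$ lie in the same component of $F_a$.
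\smallskip

Proof: Let $s$ be the infimum of all $s'\in[a,w]$ for which they lie in the same component of $F_{s'}$. A nested intersection of compact connected sets is connected. So they lie in one component $Z$ of $F_s$. Suppose $s>a$, and let $Z^-=Z\cap\{f<s\}$. This set contains $z^0$ and $z^1$.

For $z\in Z$ the set $W_z\cap F_s$ is convex, and so lies in $Z$. If $W_z$ meets $Z^-$ then, by convexity of $f$, the convex set $W_z\cap Z^-$ is dense in $W_z\cap F_s$. So the closure of $Z^-$ is open and closed in $Z$, and $Z^-$ is dense in $Z$. Assign to $z\in Z$ the path component of $Z^-$ which contains $W_z\cap Z^-$. By density this assignment is locally constant. So it is constant. Then $z^0,z^1$ are joined by a continuous path on which $f<s$, contradicting the choice of $s$. This proves the claim.
\smallskip

Since $F_a$ is locally convex, its components are path connected. Applying $\beta$ to a path from $z^0$ to $z^1$ in $F_a$ gives the required homotopy.

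Now suppose $a=d(x,y)$. We show that $F_a$ is discrete. Suppose $z,z'\in F_a$ are distinct, with $z'\in W_z$. Let $i$ be the first index with $z_i\neq z_i'$, and let $z''$ be the midpoint of $z,z'$ in $W_z$. All steps of $z''$ have length at most $a/N$. The $i$th step is strictly shorter, by strict convexity of balls in a $CAT(0)$ space. This gives $d(x,y)<a$, a contradiction. So $z^0=z^1$. Since $\gamma_i$ is a shortest path, it has the same image as $\beta(z^i)$.
\end{proof}

\begin{cor}\label{cor: detect}
An admissible pair $(P,\rho)$ is $CAT(0)$ if and only if it has no essential bigon.
\end{cor}

\begin{proof}
By Lemma \ref{lem: transfer} we may assume that $\rho$ is strict. In a $CAT(0)$ space every path is homotopic to the geodesic without increase of length. So no bigon is essential.

If $X(P,\rho)$ is not $CAT(0)$, Lemma \ref{lem: criterion} gives two points of $\Sigma$ joined by two different geodesics of length $\theta<\pi$. Regard these points as unit vectors $x,y$ in the cone over $\Sigma$. Then $b_\rho(x,y)=2$. The cones over the two geodesics contain two different shortest paths from $x$ to $y$, of length $2\sin(\theta/2)<2$. They are piecewise linear, and with constant speed they form a short bigon. It is essential by Proposition \ref{prop: shortening}.
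\end{proof}

\subsection{Changing the weights}

\begin{prop}\label{prop: deform}
Let $\rho_s$, $0\le s\le1$, be a continuous family of weight functions on $P$ with every $(P,\rho_s)$ admissible. Suppose that a bigon is short for every $\rho_s$. If it is essential for one $\rho_s$, it is essential for all of them.
\end{prop}

\begin{proof}
Let $S$ be the set of $s$ for which the bigon is not essential. The first inequality in \eqref{eq: compare} and the continuity of the barrier show that $S$ is open.

Let $s_k\in S$ converge to $s$. By Proposition \ref{prop: shortening} and Lemma \ref{lem: transfer}, there is a homotopy from $\gamma_0$ to $\gamma_1$ of $\rho_{s_k}$-width at most $\max_iE_{\rho_{s_k}}(\gamma_i)^{1/2}$. By the second inequality in \eqref{eq: compare}, its $\rho_s$-width is at most $\max_iE_{\rho_s}(\gamma_i)^{1/2}+o(1)$. For large $k$ this is less than $b_{\rho_s}(x,y)$. So $S$ is also closed.
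\end{proof}

\section{The Carath\'eodory theorem}

\subsection{Posets}

\begin{thm}\label{thm: four}
Let $\rho_1,\dots,\rho_N$ be weight functions on $P$ whose sum is strict. Suppose that $(I,\rho)$ is $CAT(0)$ for every interval $I$ of $P$ and every nonnegative combination $\rho$ of at most four of the $\rho_j$. Then $X(P,\sum a_j\rho_j)$ is $CAT(0)$ for all $a_1,\dots,a_N>0$.
\end{thm}

\begin{proof}
The hypothesis passes to intervals. By induction on $|P|$ we may therefore assume that $(P,\sum a_j\rho_j)$ is admissible whenever all $a_j>0$.

Suppose that the theorem fails for $\rho=\sum a_j\rho_j$. By Corollary \ref{cor: detect} there is an essential bigon. Let $V$ be the linear map of Lemma \ref{lem: linear}. The vector $V(\rho)$ lies in the convex cone in $\RR^4$ generated by the $V(\rho_j)$. By Carath\'eodory's theorem it lies in the cone generated by at most four of them. So there is a nonnegative combination $\rho'$ of at most four of the $\rho_j$ with $V(\rho')=V(\rho)$.

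Along the segment $(1-s)\rho+s\rho'$ the vector $V$ is constant. So the bigon stays short. For $s<1$ all coefficients are positive, so the weight function is admissible. For $s=1$ it is $CAT(0)$ by hypothesis, and thus admissible. By Proposition \ref{prop: deform} the bigon is essential for $\rho'$. This contradicts Corollary \ref{cor: detect}.
\end{proof}

When every $\rho_j$ is strict, the hypothesis for $I=P$ implies it for all intervals, by Lemma \ref{lem: local}. This proves Theorem \ref{A}(2). Example \ref{eg: sharp} shows that four cannot be replaced by three in Theorem \ref{thm: four}.

\subsection{Simplicial complexes}

The number four is $\dim\Delta+3$. In a general complex the role of $\Delta$ is played by the tangent space of a simplex.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $\sigma$ be a simplex of dimension $k$ and let $X_\sigma$ be the tangent cone at an interior point of $\sigma$. This is a finite union of cones, one for each simplex containing $\sigma$. All of them contain the tangent space $\Delta\cong\RR^k$ of $\sigma$. A metric $g$ gives quadratic forms on these cones which are linear in $g$. The complex is locally $CAT(0)$ if and only if every $X_\sigma$ is $CAT(0)$. We prove this for all positive combinations $g$ by downward induction on $k$.

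The space $X_\sigma$ is the product of $\Delta$ with the cone over the link of $\sigma$. If $k\ge d-1$, the link is discrete or empty and there is nothing to prove. Let $k\le d-2$. Every point of $X_\sigma\setminus\Delta$ has a neighborhood isometric to an open subset of $X_{\sigma'}$ for some $\sigma'\supsetneq\sigma$. By induction, $X_\sigma\setminus\Delta$ is locally $CAT(0)$ for every positive combination.

For $c\in\Delta$ let $|x-c|^2_g$ be the value of the quadratic form on $x-c$, in any cone containing $x$. Define $b_g$ and $B_g$ as before. For positive definite forms, Section 2 uses only the product decomposition, the local $CAT(0)$ property away from $\Delta$, and linearity in the metric. So it applies to $X_\sigma$. The only change is that $\partial_cB$ has $k$ components, so that $V$ takes values in $\RR^{k+3}$. As in the proof of Theorem \ref{thm: four}, an essential bigon for $g$ would be essential for a positive combination of at most $k+3\le d+1$ of the $g_j$. This contradicts the hypothesis.
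\end{proof}

\section{Flag closure spaces}

\subsection{Closure spaces}

A \emph{closure space} is a finite set $E$ with a family $\cL$ of \emph{closed} subsets which contains $\emptyset$ and $E$ and is closed under intersection. Let $\cl(A)$ be the least closed set containing $A$.

\begin{defn}
A closure space is \emph{flag} if $\cl(A)=\bigcup_{p,q\in A}\cl\{p,q\}$ for every $A\subseteq E$. Here $p=q$ is allowed.
\end{defn}

In other words, the Carath\'eodory number is at most two. For a lattice presented on its join irreducible elements, this is the condition known as $2$-distributivity \cite{Li}. Every closure space with at most three points is flag.

Weights $a_e\ge0$ give the weight function $\rho_a(A)=\sum_{e\in A}a_e$ on $\cL$. A filtration is determined by the times $x_e$ at which the points $e$ appear. So
\[
X(\cL)=\{x\in\RR^E:\{e:x_e\le t\}\in\cL\text{ for all }t\},\qquad q_{\rho_a}=\sum a_e\,dx_e^2 .
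\]
When $\cL$ is flag, this is the complement in $\RR^E$ of the open convex sets
\begin{equation}\label{eq: wedge}
\{x:x_e>\max(x_p,x_q)\},\qquad e\in\cl\{p,q\}\setminus\{p,q\}.
\end{equation}

We need two operations. An interval $[A,A']$ of $\cL$ is a closure space on $A'\setminus A$, with closure $T\mapsto\cl(A\cup T)\setminus A$. The \emph{trace} on $S\subseteq E$ is the closure space $\{A\cap S:A\in\cL\}$, with closure $T\mapsto\cl(T)\cap S$. These formulas show that intervals and traces of flag closure spaces are flag.

\begin{lem}\label{lem: trace}
Let $S=\{e:a_e>0\}$. Then $r(A)=\cl(A\cap S)$ is a reduction of $(\cL,\rho_a)$, and $r\cL$ is isomorphic, as a weighted poset, to the trace on $S$.
\end{lem}

\begin{proof}
We have $r(A)\subseteq A$ and $r(A)\cap S=A\cap S$. So $r^2=r$ and $\rho_a\circ r=\rho_a$. The maps $A\mapsto A\cap S$ and $\cl$ are inverse isomorphisms between $r\cL$ and the trace, on which $\rho_a$ is strict.
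\end{proof}

\subsection{Four points}

\begin{lem}\label{lem: four points}
A flag closure space with at most four points is $CAT(0)$ for all positive weights.
\end{lem}

\begin{proof}
Adding a new point which may be freely added to or removed from closed sets preserves the flag condition and multiplies $X(\cL)$ by a line. So we may assume $|E|=4$. The diagonal link $\Sigma$ is then the intersection of $X(\cL)$ with the unit sphere $S^2$ in the orthogonal complement of $\Delta$, with its length metric.

Suppose $X(\cL)$ is not $CAT(0)$. By Lemma \ref{lem: criterion}, $\Sigma$ contains two different geodesics of length less than $\pi$ with the same ends. After passing to subarcs, they form a simple closed polygon of length less than $2\pi$. Such a curve lies in an open hemisphere, and bounds a closed disk $D$ in that hemisphere.

Each set \eqref{eq: wedge} meets $S^2$ in an open lune or an open hemisphere. This is connected and misses $\partial D$. It is not contained in $D$, since its closure contains two antipodal points. So it misses $D$. Therefore $D\subseteq\Sigma$.

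By central projection to the plane, the polygon $D$ has at least three corners with interior angle less than $\pi$. One of them is an interior point of one of the two geodesics. Cutting this corner inside $D$ shortens that geodesic, a contradiction.
\end{proof}

\begin{lem}\label{lem: triangle}
Let $E=\{p_1,p_2,p_3,e\}$. Suppose that the three sets $\{p_i,p_j\}$ are closed and that $\{p_1,p_2,p_3\}$ is not. Then $X(\cL)$ is not $CAT(0)$ for any positive weights.
\end{lem}

\begin{proof}
The inequalities $x_e\ge x_{p_i}$, $i=1,2,3$, define a convex triangle in $S^2$. At an interior point, $\{p_1,p_2,p_3\}$ is a sublevel set. At a boundary point, every sublevel set other than $E$ is a proper subset of $\{p_1,p_2,p_3\}$, and all of these are closed. So $\Sigma$ contains the boundary of the triangle and misses its interior. This boundary is therefore a closed local geodesic in $\Sigma$. Its length is less than $2\pi$. So $\Sigma$ is not $CAT(1)$.
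\end{proof}

\subsection{Proof of Theorem \ref{B}}

Suppose $\cL$ is flag. For $e\in E$ let $\rho_e(A)=1$ if $e\in A$ and $\rho_e(A)=0$ otherwise. Take an interval of $\cL$ and a nonnegative combination of at most four of the $\rho_e$. By Lemma \ref{lem: trace}, the reduction is a flag closure space with at most four points. It is $CAT(0)$ by Lemma \ref{lem: four points}. By Theorem \ref{thm: four}, $X(\cL,\rho_a)$ is $CAT(0)$ for all positive weights.

Conversely, suppose that $\cL$ is $CAT(0)$ for all positive weights but is not flag. Then there are a point $e$ and a minimal set $A$ with $e\in\cl(A)$ so that $|A|\ge3$. Write $A=A'\sqcup\{p_1,p_2,p_3\}$ and let $I=[\cl(A'),E]$. By minimality, the closure of $A\setminus\{p_i\}$ contains neither $p_i$ nor $e$. So the trace of $I$ on $S=\{p_1,p_2,p_3,e\}$ is as in Lemma \ref{lem: triangle}.

Take weights with support $S$. The proper intervals of the trace have at most three points. So $I$, with these weights, is admissible but not $CAT(0)$. It has an essential bigon, which remains short when we add a small positive constant to all the weights. For the new weights $I$ is $CAT(0)$, by Lemma \ref{lem: local}. This contradicts Proposition \ref{prop: deform} and Corollary \ref{cor: detect}.\qed

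\begin{eg}
The convex subsets of any finite poset form a flag closure space. So do the vertex sets of the subtrees of any finite tree, together with $\emptyset$. These lattices are graded by cardinality and are usually not modular. Their orthoscheme complexes, in the sense of \cite{BM}, are $CAT(0)$.
\end{eg}

\begin{eg}\label{eg: sharp}
Let $\cL$ consist of the subsets of a four element set which do not have exactly three elements. By Lemmas \ref{lem: trace} and \ref{lem: four points}, every interval is $CAT(0)$ for every nonnegative combination of three of the $\rho_e$. By Lemma \ref{lem: triangle}, no positive combination of all four is $CAT(0)$. So Theorem \ref{thm: four} is sharp.
\end{eg}

\subsection{Semilattices}

Let $\cS$ be a family of subsets of $E$ which contains $\emptyset$, covers $E$ and is closed under intersection. It need not contain $E$. Call a set \emph{bounded} if it lies in a member of $\cS$. Call $\cS$ \emph{flag} if a set is bounded whenever all of its pairs are, and if $\cl(A)=\bigcup_{p,q\in A}\cl\{p,q\}$ for every bounded $A$. The orthoscheme complex of $\cS$ is
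\[
K(\cS)=\{y\in[0,1]^E:\{e:y_e\ge t\}\in\cS\text{ for all }t>0\}.
\]

\begin{cor}\label{cor: semilattice}
If $\cS$ is flag, then $K(\cS)$ is $CAT(0)$ in the length metric given by $\sum a_e\,dy_e^2$, for all positive weights.
\end{cor}

\begin{proof}
Add a point $*$ of weight $M$ and let $\cL=\cS\cup\{E\cup\{*\}\}$. This is a flag closure space. In the coordinates $y_e=x_*-x_e$ and $s=\sqrt M\,x_*$ we have $X(\cL)=\RR\times Y$, where $Y$ is defined like $K(\cS)$ with $[0,\infty)$ in place of $[0,1]$. As $M\to\infty$, the metrics converge to $ds^2+\sum a_e\,dy_e^2$, with bi-Lipschitz constants tending to $1$. So $Y$ is $CAT(0)$ by Theorem \ref{B}. Truncation at $1$ is a $1$-Lipschitz retraction of $Y$ onto $K(\cS)$.
\end{proof}

When $\cS$ is a simplicial complex, this flag condition is the usual one, and $K(\cS)$ is the cubical cone with link $\cS$. So we recover the direction of Gromov's theorem which is used in \cite{Ig}.

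\section{Noncrossing partitions of weighted points}

\subsection{Weights}

Let $NC_n$ be the lattice of noncrossing partitions of $\{1,\dots,n\}$, with the partition into singletons as least element. For $\mu\in[0,1]^n$ let
\[
\rho_\mu(\pi)=\sum_{B\in\pi}\max(\mu(B)-1,0),\qquad \mu(B)=\sum_{i\in B}\mu_i .
\]
This is a weight function, since $\max(s-1,0)$ is superadditive for $s\ge0$. We call a set $B$ \emph{heavy} if $\mu(B)>1$. The definition is modeled on Hassett's weights for pointed curves \cite{Ha}.

Let $r_\mu(\pi)$ be obtained from $\pi$ by breaking each part which is not heavy into singletons and by splitting off all points of weight zero. Let $NC(\mu)$ be the image of $r_\mu$. As a weighted poset it depends only on the points of positive weight.

\begin{lem}\label{lem: NC}
The map $r_\mu$ is a reduction of $(NC_n,\rho_\mu)$. Up to adding a constant to the weight function, every proper interval of $NC(\mu)$ is a product of weighted posets $NC(\nu)$, each on fewer than $n$ points.
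\end{lem}

\begin{proof}
The map $r_\mu$ is order preserving and idempotent, $r_\mu(\pi)\le\pi$, and $\rho_\mu\circ r_\mu=\rho_\mu$. For the rest we may assume that all $\mu_i>0$. Then $NC(\mu)$ consists of the partitions whose parts are singletons or heavy.

Suppose that a heavy part is formed by merging at least two parts, of which $k$ are heavy and the others are singletons of total weight $m$. Then $\rho_\mu$ increases by $m+k-1$, which is positive. So $\rho_\mu$ is strict on $NC(\mu)$.

Recall the factorization of an interval $[\pi,\pi']$ of $NC_n$ \cite{Kr}. Draw each part of $\pi'$ as a disk with its points on the boundary, and remove the convex hulls of the parts of $\pi$. Each remaining region touches a cyclically ordered set $F$ of parts of $\pi$, and $[\pi,\pi']\cong\prod_FNC_{|F|}$. The incidence graph of regions and parts is a forest, and a singleton touches only one region. For a proper interval, every $|F|$ is less than $n$.

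Now let $\pi,\pi'\in NC(\mu)$. Give each part $B\in F$ the weight $\nu_F(B)=\min(\mu(B),1)$. Let $\sigma\in[\pi,\pi']$ correspond to $(\sigma_F)$. Consider a part of $\sigma$ made of $k$ heavy parts of $\pi$ and singletons of total weight $m$. If $k=0$, it is a part of a single $\sigma_F$ and has the same weight there. If $k\ge1$, it is assembled from parts of the $\sigma_F$, the $j$th of which contains $k_j\ge1$ heavy parts and singletons of weight $m_j$. Since the incidence graph is a forest, $\sum(k_j-1)=k-1$. So $\sum(m_j+k_j-1)=m+k-1$.

It follows that $\rho_\mu(\sigma)-\rho_\mu(\pi)=\sum_F\rho_{\nu_F}(\sigma_F)$. It also follows that $\sigma\in NC(\mu)$ if and only if $\sigma_F\in NC(\nu_F)$ for every $F$.
\end{proof}

In the terminology of Section 1, the weighted Brady--McCammond conjecture says that $(NC_n,\rho_\mu)$ is $CAT(0)$ for every $\mu\in[0,1]^n$.

\subsection{Proof of Theorem \ref{C}}

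By the hypothesis and Lemmas \ref{lem: NC} and \ref{lem: local}, the pair $(NC_n,\rho_\mu)$ is admissible for every $\mu\in[0,1]^n$. It is $CAT(0)$ if some $\mu_i=0$. It is also $CAT(0)$ if $\sum\mu_i\le1$, since $NC(\mu)$ is then a point.

Suppose there is an essential bigon $\gamma_0,\gamma_1$ for some $\mu$ with $\sum\mu_i\le n-4$. Then all $\mu_i>0$ and $r_\mu(\one)=\one$. Let $\cB$ be the set of parts with more than one element in the partitions which occur along $\gamma_0$ and $\gamma_1$. By Lemma \ref{lem: transfer}, applying $r_\mu$ to all filtrations gives another essential bigon. This deletes from $\cB$ exactly the sets which are not heavy. So we may assume that every member of $\cB$ is heavy. Among all such choices of $\mu,\gamma_0,\gamma_1$, take one with $|\cB|$ minimal and, subject to this, with as many coordinates $\mu_i$ equal to $1$ as possible.

Since $\sum(1-\mu_i)\ge4$ and all $\mu_i>0$, at least five coordinates lie in $(0,1)$. Let $\Pi$ be the polytope of all $\mu'\in[0,1]^n$ so that
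\[
\sum\mu'_i=\sum\mu_i,\qquad \mu'_i=1\ \text{ whenever }\mu_i=1,\qquad \mu'(B)\ge1\ \text{ for all }B\in\cB .
\]
Then $\dim\Pi\ge4$ and $\mu$ lies in the relative interior of $\Pi$. On the partitions which occur in the bigon, $\rho_{\mu'}$ is an affine function of $\mu'\in\Pi$. So the vector $V(\rho_{\mu'})=(V_1,V_2,V_3,V_4)$ of Lemma \ref{lem: linear} is affine on $\Pi$.

There is a line through $\mu$ in the affine span of $\Pi$ along which $V_1$, $V_2$ and $V_3-V_4$ are constant. Follow it, in a direction in which $V_3$ does not decrease, to a point $\mu'$ in the relative boundary of $\Pi$. The bigon stays short. By Proposition \ref{prop: deform} it is essential for $\mu'$. So no coordinate of $\mu'$ is zero. If $\mu'(B)=1$ for some $B\in\cB$, then applying $r_{\mu'}$ makes $\cB$ smaller. Otherwise, $\mu'$ has more coordinates equal to $1$ than $\mu$ does. Both cases contradict our choice. By Corollary \ref{cor: detect}, this proves the first statement.

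For the second statement take $\mu_i=1-4/n$ for all $i$, with $n\ge9$. Merging two parts increases $\rho_\mu$ by $1-8/n$, $1-4/n$ or $1$, according as two, one or none of them are singletons. It increases the usual rank by $1$. So the two quadratic forms differ by a factor between $1-8/n$ and $1$.\qed

\begin{rem}\label{rem: short}
The proof needs room to move the weights in both directions along a line. The usual rank function on $NC_n$ is the vertex $(1,\dots,1)$ of the cube of weights, where there is no such room. This is why the argument does not reach the conjecture of \cite{BM} itself.
\end{rem}

\begin{thebibliography}{CCHO}

\bibitem[Bo]{Bo} B.~H. Bowditch, \emph{Notes on locally CAT(1) spaces}, in: Geometric group theory (Columbus, OH, 1992), de Gruyter, 1995, 1--48.

\bibitem[BM]{BM} T. Brady and J. McCammond, \emph{Braids, posets and orthoschemes}, Algebr. Geom. Topol. 10 (2010), 2277--2314.

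\bibitem[BH]{BH} M.~R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CCHO]{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. 268 (2020), no. 1309.

\bibitem[Gr]{Gr} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.

\bibitem[HKS]{HKS} T. Haettel, D. Kielak and P. Schwer, \emph{The 6-strand braid group is CAT(0)}, Geom. Dedicata 182 (2016), 263--286.

\bibitem[Ha]{Ha} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

\bibitem[Hi]{Hi} H. Hirai, \emph{A nonpositive curvature property of modular semilattices}, Geom. Dedicata 214 (2021), 427--463.

\bibitem[Ig]{Ig} K. Igusa, \emph{A category of noncrossing partitions}, arXiv:1411.0196.

\bibitem[Je]{Je} S.~G. Jeong, \emph{The seven-strand braid group is CAT(0)}, Manuscripta Math. 171 (2023).

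\bibitem[Kr]{Kr} G. Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972), 333--350.

\bibitem[Li]{Li} L. Libkin, \emph{$n$-distributivity, dimension and Carath\'eodory's theorem}, Algebra Universalis 34 (1995), 72--95.

\bibitem[PP]{PP} D. Panov and A. Petrunin, \emph{Braid spaces have no geodesic loops}, arXiv:2610.27437.

\end{thebibliography}

\end{document}
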